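\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\pD}{{}^{p}\!D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sto}{\mathbb{S}to}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
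\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Topology and counting of wild character varieties]{Topology and counting of wild character varieties;\\ Fission trees from cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational cohomology ring of a generic wild character variety will be shown to determine the type of the underlying irregular curve, up to one explicit move, provided the curve has at least two marked points and is not too small.
Then the varieties of each dimension will be counted, confirming Boalch's expectation that most of the hyperk\"ahler manifolds coming from Hitchin's equations have no tame representative.
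\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given a complex reductive group $G$ and a compact Riemann surface with marked points, the $G$-local systems on the punctured surface form a Poisson variety, the \emph{tame character variety}.
Boalch \cite{gbs} extended this construction to \emph{irregular curves} $\Si$, where each marked point also carries an irregular type
$$Q=\frac{A_r}{z^r}+\cdots+\frac{A_1}{z}$$
with coefficients in a Cartan subalgebra.
The result is the \emph{wild character variety} $\Hom_\IS(\Pi,G)/\bH$, which parameterises monodromy and Stokes data.
For $G=\GL_n(\IC)$ its sufficiently generic symplectic leaves are smooth, and by \cite{wnabh} they are complete hyperk\"ahler manifolds of solutions of Hitchin's equations.
The second main theorem of \cite{gbs} says that the variety does not change if $\Si$ is deformed \emph{admissibly}, that is, keeping the pole order of $\al\circ Q$ fixed for each root $\al$.

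This leaves the problem of telling the spaces apart.
In \cite{gbs} \S1.2 Boalch suggested that, in a given dimension, most deformation classes of these hyperk\"ahler manifolds have no tame representative.
Boalch--Dou\c{c}ot--Rembado \cite{twmcg} later asked how many classes there are in each dimension.
The discrete data at a pole form a \emph{fission tree}, and it is expected (\cite{trees} \S1.1) that different trees usually give different classes.

Most work in this direction produces isomorphisms, by middle convolution or Fourier transform, and so gives upper bounds.
For example Oshima \cite{oshima} and Hiroe--Oshima \cite{HO} showed that in genus zero the discrete data of each dimension reduce to finitely many basic types.
A lower bound needs invariants.
Birational ones do not suffice, since Hiroe--Yamakawa \cite{HY} construct Poisson birational equivalences between wild and tame character varieties.
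Weight polynomials were computed by Hausel--Mereb--Wong \cite{HMW} when the leading coefficients are regular, but they are not a priori invariants of the underlying manifold.

We will first recover the fission trees from the homotopy type, for any simple group, and then use this to count the spaces.

\subsection{Statement of main results}

Let $G$ be a simply connected simple group, with maximal torus $T$, Cartan subalgebra $\lt$, roots $\cR$ and Weyl group $W$.
Let $\Si$ be a compact irregular curve of genus $g$, with irregular types $Q_1,\ldots,Q_m$.
Write
$$\de_i(\al)=\text{pole order of }\al\circ Q_i,\qquad e_i=\min_{\al\in\cR}\de_i(\al).$$
We view $\de_i$ as a function on the set of \emph{mirrors} $\ker\al\subset\lt$.
The admissible deformation class of $\Si$ is specified by $g$ and the functions $\de_i$.
(Indeed the irregular types with a given function $\de$ form a product of hyperplane complements, and the moduli space of pointed curves is connected.)

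Let $M(\Si)$ be the \emph{generic leaf} of the wild character variety, obtained by fixing general regular semisimple conjugacy classes of formal monodromy.
It is well defined up to homeomorphism (see \S\ref{ssn: generic}).
Call $\Si$ \emph{large} if $m\ge2$ and either $g+m\ge9$ or some $e_i\ge9$.

\begin{thm}\label{thm: torelli}
Let $\Si,\Si'$ be large irregular curves for simply connected simple groups $G,G'$.
Suppose the graded rings $H^*(M(\Si),\IQ)$ and $H^*(M(\Si'),\IQ)$ are isomorphic.
Then $g=g'$ and $m=m'$, and there is a linear isomorphism $\lt\cong\lt'$ identifying $W$ with $W'$ with the following property.
After renumbering the points of $\Si'$ and replacing each $Q_i'$ by a Weyl conjugate,
$$\de_i'=\de_i+c_i$$
for some $W$-invariant functions $c_i$ with $c_1+\cdots+c_m=0$.
\end{thm}

If $G$ is simply laced the $c_i$ are just integers.
The theorem then says that the ring determines the functions $\de_i-e_i$ and the sum $\sum e_i$.
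In two cases this is an exact converse to Boalch's theorem.

\begin{cor}\label{cor: exact}
Let $\Si,\Si'$ be large irregular curves for a simply laced group $G$.
Suppose either that each has just one nonzero irregular type, or that all the $e_i$ and $e_i'$ are zero.
Then the following are equivalent:

1) $\Si$ deforms admissibly to $\Si'$, up to renumbering, Weyl conjugation and an automorphism of $G$,

2) $M(\Si)$ and $M(\Si')$ are homeomorphic,

3) $M(\Si)$ and $M(\Si')$ have isomorphic rational cohomology rings.
\end{cor}

\subsection{Counting the classes}\label{ssn: counting intro}

Now take $G=\GL_n(\IC)$, with $n$ arbitrary.
Fix $\Si$ and the multiplicities of the eigenvalues of a semisimple formal monodromy class $\cC\subset\bH$.
The classes which are generic in the sense of \cite{gbs} Corollary 9.8 form finitely many irreducible families.
On a dense Zariski open subset of each family the diffeomorphism type of the leaf is constant.
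We call these general leaves \emph{Betti spaces}, if they are nonempty.
A Betti space is \emph{tame} if each $Q_i$ is zero, and is a \emph{generic leaf} if all the multiplicities are one.

There are several reasonable notions of deformation class, and the results do not depend on the choice.
Fix any equivalence relation on the Betti spaces of complex dimension $d$ such that

a) isomorphic varieties are equivalent, as are general members of one family, and

b) equivalent spaces have isomorphic rational cohomology rings.

\noindent
Diffeomorphism and homotopy equivalence are examples.
Let $\cN(d)$ be the number of classes containing a generic leaf with $2g-2+m>0$.
Let $\cN_{\rm tame}(d)$ be the number containing a tame Betti space, with any multiplicities.
Recall that $\log^*d$ is the number of times the logarithm must be applied to $d$ to reach a number $\le1$.

\begin{thm}\label{thm: count}
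As $d\to\infty$ through even integers,
$$\log\cN(d)\ \sim\ \frac{d}{4\log d}\cdot\frac{(\log\log^*d)^2}{\log^*d}.$$
\end{thm}

\begin{thm}\label{thm: tame}
One has $\log\cN_{\rm tame}(d)=O(d/\log^3d)$.
Hence the proportion of the classes of dimension $d$ which have a tame representative tends to zero.
\end{thm}

The last statement is the one suggested in \cite{gbs}.

These results have some limits.
As in \cite{gbs}, all irregular types are unramified.
The upper bound in Theorem \ref{thm: count} is proved only for generic leaves, although the lower bound applies to any larger collection of spaces.
The number $9$ has not been optimised.
Finally we do not know whether the homotopy type detects the functions $c_i$.
The weight polynomials of \cite{HMW} do not, since they involve the pole orders only through their sum.
(Integral cohomology can be a finer invariant of character varieties, as Shen--Zhang \cite{SZ} showed for Galois conjugates.)

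The proof of Theorem \ref{thm: torelli} studies the relations between the Chern classes attached to the formal monodromies.
The relations of low degree cut out an arrangement of copies of $\lt$, one for each way of degenerating to a $T$-local system.
On each copy the remaining relations are exactly those of a toric hyperk\"ahler variety, from which the pole orders can be read.

Several earlier ideas are used.
Relations coming from reducible objects go back to Mumford and Atiyah--Bott \cite{AB}, and our construction of them resembles Weitsman's \cite{weitsman} for flat $\mathrm{SU}(2)$ connections.
Linear local models near reducible points were used by Yamakawa \cite{yam}, and more recently by Schiffmann--Vasserot \cite{SV} to study the pure cohomology of tame character varieties.
To control low degrees we use a sheaf-theoretic form of the principle that convolution improves the fibres of maps to a group (cf.\ \cite{GH,LST}).

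The article is arranged in this way.
Section \ref{sn: leaves} collects the facts needed about Stokes data.
Section \ref{sn: relations} computes the relations, Section \ref{sn: low} computes the cohomology in low degrees, and Section \ref{sn: recover} combines the two to prove Theorem \ref{thm: torelli}.
Sections \ref{sn: count} and \ref{sn: tame} prove Theorems \ref{thm: count} and \ref{thm: tame}.
Two estimates on trees are deferred to Appendix \ref{apx: trees}.

\section{Generic leaves}\label{sn: leaves}

\subsection{Notation}
In Sections \ref{sn: leaves}--\ref{sn: recover} the group $G$ is simply connected and simple, of rank $\ell$, and cohomology has complex coefficients.
Let $H_i\subset G$ be the centraliser of $Q_i$, whose roots are those with $\de_i(\al)=0$.
Put $\bH=\prod H_i$, $\bT=T^m$ and
$$\nu=2g-2+\sum_{i=1}^m(1+e_i).$$
A large curve has $\nu\ge7$.
For a cocharacter $\la$ of $G$, let $P(\la)$ be the parabolic subgroup of elements $x$ such that $\la(z)x\la(z)^{-1}$ has a limit as $z\to0$.

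The space $\Sto(Q_i)$ of Stokes data is the product of the Stokes groups (\cite{gbs} \S7).
As a $T$-variety it is $\bigoplus_\al\g_\al^{\oplus\de_i(\al)}$.
For $S=(S_1,\ldots,S_s)\in\Sto(Q_i)$ write $[S]=S_s\cdots S_1\in G$.
Set
$$X=G^{2g}\times\prod_{i=1}^m\bigl(G\times\Sto(Q_i)\bigr),$$
and for $t\in\bH$ define $f_t:X\to G$ by
\begin{equation}\label{eq: word}
f_t=\prod_{j=1}^g[a_j,b_j]\ \prod_{i=1}^mC_i^{-1}t_i[S^i]C_i.
\end{equation}
An element $(x,k)\in G\times\bH$ conjugates $a_j,b_j$ by $x$, conjugates $t_i,S^i$ by $k_i$, and sends $C_i$ to $k_iC_ix^{-1}$.
The action of $G$ is free and can be removed by setting $C_1=1$.
Put $Y_t=f_t^{-1}(1)/G$.
By \cite{gbs} Theorem 8.2 and its proof, $\Hom_\IS(\Pi,G)$ is the union of the $Y_t$, and it is a smooth quasi-Hamiltonian $\bH$-space with moment map $\mu=t^{-1}$.

\subsection{The cross-section}
Let $\bT_{\rm reg}\subset\bT$ be the subset where $\al(t_i)\ne1$ for each $i$ and each root $\al$ of $H_i$.
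Let $\cY=\mu^{-1}(\bT_{\rm reg})$.
Part 1) of the next lemma is the usual cross-section theorem (cf.\ \cite{AMM} \S7).

\begin{lem}\label{lem: cross}
1) $\cY$ is a symplectic manifold, and $\mu$ is a moment map for the action of $\bT$ on it.

2) If a subtorus $S\subset\bT$ fixes $p\in\cY$, then $S$ embeds in the first factor $T$.
Up to trivial summands, the $S$-module $T_p\cY$ is $(2g-2+m)\g+\sum_i\Sto(Q_i)$.

3) If $\nu\ge1$ then $\dim Y_t\le\dim X-2\dim G$ for all $t\in\bT_{\rm reg}$.
\end{lem}

\begin{proof}
1) By equivariance $\mu$ is transverse to $\bT_{\rm reg}$, so $\cY$ is smooth.
Its normal spaces are spanned by the fundamental vector fields $v_\eta$, with $\eta\in\Lie\bH$ orthogonal to $\Lie\bT$.
By axiom (QH2) of \cite{gbs} \S2 these vectors are $\omega$-orthogonal to $\cY$, and $\omega(v_\xi,\cdot)=(\mu^{-1}d\mu,\xi)$ on $\cY$ for $\xi\in\Lie\bT$.
Thus a null vector of $\omega|_\cY$ lies in $\ker\omega\cap\ker d\mu$, which is zero by (QH3).
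The restricted form is closed by (QH1).

2) With $C_1=1$, any $k\in S$ satisfies $k_i=C_ik_1C_i^{-1}$.
So $S$ embeds in $T$, and each copy of $G$ in $X$ contributes the same $S$-module $\g$.
The equation $f_t=1$, which is submersive when $t$ varies in $\bH$, removes one copy of $\g$, and the quotient by $G$ removes another.
Passing to $\cY$ replaces the summand $\Lie\bH$ by the trivial module $\Lie\bT$.

3) Let $p$ be a general point of a component $Z$ of $Y_t$, and let $S$ be the identity component of its stabiliser.
Then $Z$ lies in the symplectic submanifold $\cY^S$.
The rank of $d\mu$ on $T_p\cY^S$ is the dimension $m\ell-\dim S$ of the orbit of $p$.
Since $\Sto(Q_i)$ contains $e_i$ copies of $\g/\lt$, each nonzero weight of $S$ on $\g$ occurs in $T_p\cY$ at least $\nu$ times.
Hence $S$ acts on $T_p\cY$ with finite kernel, and $\cY^S$ has codimension at least $\dim S$ at $p$.
It follows that $\dim Z\le\dim\cY-m\ell=\dim X-2\dim G$.
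\end{proof}

\subsection{Generic parameters}\label{ssn: generic}
For a nonzero cocharacter $\la$ of $T$, let $\chi_\la$ be the determinant of the adjoint action of $P(\la)$ on its Lie algebra.
This gives finitely many nontrivial characters of $T$.
Call $t\in\bT$ \emph{generic} if each $t_i$ is regular in $G$ and $\prod_i\chi_\la(w_it_i)\ne1$ for all $\la\neq0$ and all $w\in W^m$.
The next lemma is the argument of \cite{gbs} Corollary 9.8.

\begin{lem}\label{lem: irred}
Let $t$ be generic and $P=P(\la)$ with $\la\ne0$.
There is no point of $f_t^{-1}(1)$ at which all the elements $a_j,b_j,C_i^{-1}t_iC_i$ lie in $P$ and each $C_i^{-1}[S^i]C_i$ is a product of unipotent elements of $P$.
\end{lem}

\begin{proof}
At such a point $C_i^{-1}t_iC_i$ would be conjugate in $P$ to some $w_it_i$.
Applying $\chi_\la$ to \eqref{eq: word} would give $\prod\chi_\la(w_it_i)=1$.
\end{proof}

In particular, for generic $t$ no nonzero cocharacter of $\bT$ fixes a point of $Y_t$.
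So the stabilisers are finite, $\mu$ is a submersion along $Y_t$, and $1$ is a regular value of $f_t$.
The symplectic leaf with formal monodromy conjugate to $t$ is the orbifold $M_t=Y_t/\bT$.
It has $H^*(M_t)=H^*_\bT(Y_t)$.
Putting $V=\lt^m$, we obtain a ring homomorphism
$$\kappa:\IC[V]=H^*(B\bT)\longrightarrow H^*(M_t)$$
taking $V^*$ to $H^2$. Write $J=\ker\kappa$.

Over a dense Zariski open set of generic parameters the spaces $M_t$ form a topological fibre bundle \cite{verdier}.
We call such parameters \emph{general}, and write $M(\Si)=M_t$.
The classes $\kappa(V^*)$ extend over the total space, so $J$ is the same for all general $t$.

\subsection{Stokes data by level}
Consider one irregular type $Q$, with function $\de$ and centraliser $H$.
Let $k_1<\cdots<k_r$ be the positive values of $\de$.
They determine Levi subgroups $H=L_1\subset\cdots\subset L_{r+1}=G$, where the roots of $L_{j+1}$ which are not roots of $L_j$ are those with $\de(\al)=k_j$.

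By \cite{gbs} \S7.2 (the twisted Stokes multipliers, grouped into half-periods) there is an $H$-equivariant isomorphism
\begin{equation}\label{eq: levels}
\Sto(Q)\ \cong\ (U_1^-\times U_1^+)^{k_1}\times\cdots\times(U_r^-\times U_r^+)^{k_r}
\end{equation}
under which $[S]$ is the product of all the factors, in the order written.
Here $U_j^\pm$ are the unipotent radicals of opposite parabolic subgroups of $L_{j+1}$ with Levi subgroup $L_j$.
The leftmost pair of factors in each level will be called \emph{leading}.

\begin{lem}\label{lem: shuffle}
Suppose $e=\min\de\ge1$.
Then $\Sto(Q)\cong A\times(U^-\times U^+)^e$, where $U^\pm$ are opposite maximal unipotent subgroups, $A$ is a product of unipotent groups, and $[S]$ is again the ordered product.
\end{lem}

\begin{proof}
A factor $x$ of level less than $j$ normalises $U_j^\pm$.
So it can be moved past a factor $u$ of level $j$ by the change of variables $xu=(xux^{-1})x$.
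Thus the levels in \eqref{eq: levels} may be shuffled together in any way.
Now use that $U^\pm=U_1^\pm\cdots U_r^\pm$ are opposite maximal unipotent subgroups, since $H=T$.
\end{proof}

\begin{lem}\label{lem: leading}
Let $\la$ be a cocharacter of $H$, and let $h\in H$.
If $h[S]$ and all the non-leading factors of $S$ lie in $P(\la)$, then so do $h$ and the leading factors.
\end{lem}

\begin{proof}
Let $x_j\in L_j$ be the product of $h$ and the factors of level less than $j$, so that $x_{r+1}=h[S]$ and $x_1=h$.
Suppose $x_{j+1}\in P(\la)$.
Then $y=x_ju^-u^+\in P(\la)$, where $u^\pm$ is the leading pair of level $j$.

The big cell $L_jU_j^-U_j^+\subset L_{j+1}$ is the locus where the $(\Lie U_j^+,\Lie U_j^+)$ block of $\Ad$ has nonzero determinant.
This determinant is invariant under conjugation by $L_j$.
So the limit of $\la(z)y\la(z)^{-1}$ is again in the big cell.
The big cell is equivariantly isomorphic to $L_j\times U_j^-\times U_j^+$, and therefore $x_j,u^-,u^+\in P(\la)$.
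The lemma follows by descending induction on $j$.
\end{proof}

\section{Tautological relations}\label{sn: relations}

For $w\in W^m$ consider the twisted diagonal
$$V_w=\{(w_1y,\ldots,w_my)\mid y\in\lt\}\subset V,$$
identified with $\lt$ via $y$. Define
$$N_w(\al)=2g-2+m+\sum_{i=1}^m\de_i(w_i\al)\ \ge\ \nu.$$
For any positive integer function $N$ on the mirrors, let $I(N)\subset\IC[\lt]$ be the ideal generated by the products
$$E_\la=\prod_{\al(\la)>0}\al^{N(\al)},$$
where $\la$ runs over the nonzero cocharacters of $T$.

\begin{thm}\label{thm: relations}
Suppose $m\ge2$ and $\nu\ge2$.

1) $J$ contains $\phi(y_i)-\phi(y_j)$ for all $i,j$ and all $\phi\in\IC[\lt]^W$.

2) For each $w\in W^m$ the restriction of $J$ to $V_w$ is exactly $I(N_w)$.
\end{thm}

\begin{proof}
Each factor of $\bT$ induces a $G$-bundle on the stack $[Y_t/\bT]$, and the elements $C_i$ give isomorphisms between these bundles.
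Comparing characteristic classes gives 1).

For 2) we may replace each $Q_i$ by $w_i^{-1}Q_i$, and so assume that $w=1$.
Write $N=N_1$.

\medskip
\noindent{\bf The restriction contains $I(N)$.}
Let $X_1\subset X$ be the slice $C_1=1$, so that $Y_t\subset X_1$.
Fix $\la\ne0$ and put $P=P(\la)$.
Define $Z\subset X_1$ by the following conditions:

(i) all the $a_j,b_j$ lie in $P$, as do $C_i$ and all the components of $S^i$ for $i<m$,

(ii) $C_m\in H_mP$, and all the non-leading factors of $S^m$ lie in $C_mPC_m^{-1}$.

\noindent
The orbit $H_mP/P\subset G/P$ is closed, and $H_m$ normalises the groups $U^\pm_j$ of the last pole.
So $Z$ is a smooth closed $\bT$-stable subvariety.

We claim that $Z\cap Y_t$ is empty.
At a common point, (i) and the equation $f_t=1$ would give $t_m[S^m]\in C_mPC_m^{-1}$.
By (ii) this parabolic is defined by a cocharacter of $H_m$.
By Lemma \ref{lem: leading} it would contain $t_m$ and every factor of $S^m$, contradicting Lemma \ref{lem: irred}.
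Hence the class $[Z]\in H^*_\bT(X_1)$ vanishes on $Y_t$.

Next, $[Z]$ is the image of a polynomial.
Indeed $X_1$ is the product of a semisimple group and an affine space, so its rational Chow ring is $\IQ$ \cite{groth}.
The Chow ring is the quotient of the $\bT$-equivariant Chow ring by the characters of $\bT$ (\cite{brion} Corollary 2.3).
By the graded Nakayama lemma the characters therefore generate the rational equivariant Chow ring.
So $[Z]$ is the image of some $\Phi\in\IC[V]$, and $\Phi\in J$.

The point of $X_1$ with all components equal to $1$ lies in $Z$ and is fixed by the diagonal torus.
Thus $\Phi|_{V_1}$ is, up to sign, the product of the weights of the normal space to $Z$ at that point.
These weights are the roots with $\al(\la)<0$.
Condition (i) contributes such a root $2g+(m-2)+\sum_{i<m}\de_i(\al)$ times.
Condition (ii) does not contribute it if $\de_m(\al)=0$, and otherwise contributes it $1+(\de_m(\al)-1)$ times.
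The total is $N(\al)$, so $\Phi|_{V_1}=\pm E_\la$.

\medskip
\noindent{\bf The restriction is contained in $I(N)$.}
Since $m\ge2$ there are regular elements $t_i^0\in T$ with product $1$.
Let $p\in\cY$ be the point with $t=t^0$ and all other components equal to $1$.
Its stabiliser is the diagonal torus $T$. Let $K\subset T$ be the maximal compact subgroup.
By Lemma \ref{lem: cross}, $T_p\cY$ is the sum of a trivial module $\IE_0$ and the symplectic module
$$\IE=\IE_+\oplus\IE_+^*,\qquad\IE_+=\bigoplus_{\al>0}\g_\al^{\oplus N(\al)}.$$
Near $p$ use the following coordinates on $\bT$:
$$\varphi=\sum_i\log(t_i/t_i^0)\in\lt\cong\lt^*,\qquad\psi=\bigl(\log(t_i/t_i^0)\bigr)_{i\ge2}.$$

Choose a $K$-equivariant holomorphic Darboux chart at $p$.
In it $\varphi$ is, up to sign, the quadratic moment map of $\IE$.
The rank of $d\mu_p$ is the dimension $(m-1)\ell$ of the orbit of $p$, so $d\psi_p$ is onto.
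By invariance it vanishes on $\IE$.
We may therefore replace some of the coordinates on $\IE_0$ by $\psi$.
It follows that there is a $K$-invariant ball $B\subset\IE$ with the following property.
For all small $(\xi,\eta)$, the fibre $Y_t$ on which $(\varphi,\psi)=(\xi,\eta)$ contains a $K$-equivariant copy of $\varphi^{-1}(\xi)\cap B$.
Here and below $\varphi$ is viewed as a quadratic map on $\IE$.

Let $\xi$ be an integral weight lying in no proper subspace spanned by roots.
Then $\varphi^{-1}(\xi)/T$ is a toric hyperk\"ahler orbifold, in one of its affine complex structures.
By Hausel--Sturmfels (\cite{HS} Theorem 1.1) the map $\IC[\lt]\to H_K^*(\varphi^{-1}(\xi))$ is onto.
Its kernel has one generator for each hyperplane of $\lt^*$ spanned by weights of $\IE_+$, namely the product of the weights outside that hyperplane.
So the kernel is $I(N)$, and it has finite codimension.

The kernels of the maps $\IC[\lt]\to H_K^*(\varphi^{-1}(\xi)\cap RB)$ decrease to $I(N)$ as $R\to\infty$.
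By finite codimension they equal $I(N)$ for large $R$.
Rescaling, the kernel of $\IC[\lt]\to H_K^*(\varphi^{-1}(\eps\xi)\cap B)$ is $I(N)$ for all small $\eps>0$.

The allowed $\xi$ are Zariski dense.
So we can choose $(\xi,\eta)$ such that the parameter $t$ with coordinates $\eps(\xi,\eta)$ is general for all small $\eps>0$.
An element of $J$ then vanishes in $H_K^*(\varphi^{-1}(\eps\xi)\cap B)$, and so its restriction to $V_1$ lies in $I(N)$.
\end{proof}

\section{Cohomology in low degrees}\label{sn: low}

To use Theorem \ref{thm: relations} we must recognise $\kappa(V^*)$ inside the abstract ring.
Let $q$ be a nonzero $W$-invariant quadratic form on $\lt$.

\begin{thm}\label{thm: low}
Suppose $\Si$ is large and put $M=M(\Si)$.
Then $\kappa$ embeds $V^*$ as a hyperplane in $H^2(M)$, and $\dim H^3(M)=2g$.
The kernel of $\Sym^2H^2(M)\to H^4(M)$ is spanned by the elements $q(y_i)-q(y_j)$.
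\end{thm}

The strategy is to compare the fibre of $f_t$ with its homotopy fibre.
The map is not proper, and we will control it using convolution.

\subsection{Convolution}
A \emph{word} is a morphism $f:A\to G$ from a smooth irreducible variety.
The product of two words is the map $(x,y)\mapsto f(x)f'(y)$.
Put
$$\cF_A=Rf_!\IC\,[2\dim A]\in D^b_c(G).$$
Then $\cF_{AB}=\cF_A*\cF_B$, where $*$ is convolution with proper supports.
Write $n_G=\dim G$.
Let $\cL\subset D^b_c(G)$ consist of the complexes with constant cohomology sheaves.
Since $G$ is simply connected, $\cL$ is a triangulated subcategory.
It is stable under convolution on either side with any complex.

\begin{defn}
A word $f:A\to G$ is

\emph{generating} if the elements $f(x)^{-1}f(x')$ generate a Zariski dense subgroup,

\emph{balanced} if $\dim(A\times_GA)\le2\dim A-n_G$,

\emph{steady} if the sheaf $\cH^j(\cF_A)$ is constant for all $j\ge-2n_G-4$.
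\end{defn}

We use the perverse $t$-structure \cite{BBD}.
Thus $\cK\in\pD^{\le k}$ if and only if the support of $\cH^j\cK$ has dimension at most $k-j$ for all $j$.

\begin{lem}\label{lem: gap}
If $B$ is generating and $\cK$ is a simple perverse sheaf which is not in $\cL$, then $\cF_B*\cK\in\pD^{\le-1}$.
\end{lem}

\begin{proof}
Let $b=\dim B$, and define $a:B\times G\to G$ by $a(x,y)=f(x)y$.
This map is smooth with fibres isomorphic to $B$.
We have $\cF_B*\cK=Ra_!(\IC[b]\boxtimes\cK)[b]$, which lies in $\pD^{\le0}$ by \cite{BBD} 4.2.4.

If it is not in $\pD^{\le-1}$ then it has a nonzero map to a simple perverse sheaf $\cK'$.
By adjunction there is a nonzero map $\IC[b]\boxtimes\cK\to a^*\cK'[b]$.
Both sides are simple perverse sheaves (\cite{BBD} 4.2.6), so it is an isomorphism.
Restricting to $\{x\}\times G$ shows that $\cK$ is the pullback of $\cK'$ under left translation by $f(x)$, for every $x$.
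So the proper closed subset on which $\cK$ is not locally constant is stable under all the elements $f(x)^{-1}f(x')$.
It is therefore empty, and $\cK\in\cL$.
\end{proof}

\begin{prop}\label{prop: steady}
1) If $A,A'$ are balanced and $B_1,\ldots,B_k$ are generating, with $k\ge5$, then $AB_1\cdots B_kA'$ is steady.

2) If $f:A\to G$ is steady then so is its product on either side with any word.
So is the word $G\times A\to G$ given by $(C,x)\mapsto C^{-1}f(x)C$.
\end{prop}

\begin{proof}
A word is steady if and only if there is a triangle $\cK\to\cF_A\to\cK'$ with $\cK\in D^{\le-2n_G-5}$ and $\cK'\in\cL$.
Each operation in 2) has the form $Ra_!(\IC[2\dim B]\boxtimes\,\cdot\,)$, for a map $a:B\times G\to G$ isomorphic to the projection.
Such a functor preserves $\cL$ and $D^{\le j}$, which proves 2).

For 1) we make two observations.
First, a balanced word has $\cF_A\in\pD^{\le-n_G}$.
Indeed on the support of $\cH^j(\cF_A)$ the fibres of $f$ have dimension at least $\dim A+j/2$.
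So this support has dimension at most $\dim(A\times_GA)-2\dim A-j\le-n_G-j$.

Secondly,
\begin{equation}\label{eq: pairing}
\pD^{\le a}*\pD^{\le b}\subset D^{\le a+b}.
\end{equation}
Indeed a stalk of $\cK*\cK'$ is $R\Gamma_c(G,\cK\otimes\iota^*\cK')$, for an automorphism $\iota$ of the variety $G$.
The support of $\cH^i\cK\otimes\iota^*\cH^j\cK'$ has dimension at most $(a+b-i-j)/2$, which gives \eqref{eq: pairing}.

Now let $D_c$ be the class of complexes whose perverse cohomology in degrees $>c$ lies in $\cL$.
It is closed under extensions.
So by Lemma \ref{lem: gap} convolution with $\cF_{B_i}$ maps $D_c$ into $D_{c-1}$.
Thus $\cF_{B_1\cdots B_kA'}$ fits in a triangle with first term in $\pD^{\le-n_G-5}$ and last term in $\cL$.
Convolving with $\cF_A$ and using \eqref{eq: pairing} gives the required triangle.
\end{proof}

\begin{lem}\label{lem: large steady}
If $\Si$ is large and $t$ is generic then the word $f_t:X\to G$ is steady.
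\end{lem}

\begin{proof}
Suppose first that $g+m\ge9$.
The word \eqref{eq: word} is a product of $g+m$ letters, one for each handle and one for each pole.
Each letter is generating, since the subgroup in question is normal and not central.
Each is also equivariant under conjugation, so adjacent letters can be exchanged by a change of variables.
As $m\ge2$ we can put a pole at each end.
By Proposition \ref{prop: steady} it remains to show that a product $A$ of two letters, one of them a pole, is balanced.

The inverse of a commutator is a commutator.
The inverse of the letter of $(Q_i,t_i)$ is isomorphic to the letter of $(\overline Q_i,t_i^{-1})$.
Here the coefficients are conjugated with respect to the real form of $\lt$ on which the roots are real, so that $\overline Q_i$ has the same Stokes groups in the opposite order.
Thus $A\times_GA$ is a fibre $f^{-1}(1)$ for an irregular curve with $\nu\ge2$ and regular formal monodromies.
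Lemma \ref{lem: cross} gives the bound on its dimension.

Now suppose that $e_i\ge9$.
By Lemma \ref{lem: shuffle} and Proposition \ref{prop: steady} it is enough to show that $(U^-\times U^+)^9$ is steady.
The word $U^-\times U^+$ is generating, so we need only check that $A=(U^-\times U^+)^2$ is balanced.
The equation $u_1v_1u_2v_2=u_1'v_1'u_2'v_2'$ can be written
$$(u_1'^{-1}u_1)\,v_1\,u_2\,(v_2v_2'^{-1})\,u_2'^{-1}\,v_1'^{-1}=1.$$
Hence $A\times_GA\cong U^-\times U^+\times Y_1$, where $Y_1$ belongs to the sphere with a single pole of order three with regular leading coefficient.
This curve has $\nu=2$ and $\bT_{\rm reg}=T$.
By Lemma \ref{lem: cross}, $\dim(A\times_GA)\le4|\cR|-n_G=2\dim A-n_G$.
\end{proof}

\subsection{The homotopy fibre}

\begin{proof}[Proof (of Theorem \ref{thm: low})]
Write $f=f_t$.
Let $\pi:PG\to G$ be the fibration of paths starting at $1$, and let $\widetilde X=X\times_GPG$ be the homotopy fibre of $f$.
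The constant path gives an inclusion $f^{-1}(1)\subset\widetilde X$.
We first show that it is an isomorphism on $H^j$ for $j\le4$.

Put $\cP=R\pi_*\IC$, a complex in degrees $\ge0$ with constant cohomology sheaves.
Put $c=\dim X-n_G$ and $\cF=Rf_!\IC[2c]$.
Since $X$ and $G$ are smooth, $f^!\cP=f^*\cP[2c]$.
By Lemma \ref{lem: large steady} the truncation $\cK=\tau_{\ge-4}\cF$ lies in $\cL$.
Since $PG$ is contractible, for $j\le4$ we obtain
\begin{align*}
H^j(\widetilde X)&=\Hom(\cF,\cP[j])=\Hom(\cK,\cP[j])=\Hom(\pi^*\cK,\IC[j])\\
&=\Hom(\cK_1,\IC[j])=H_c^{2c-j}(f^{-1}(1))^*=H^j(f^{-1}(1)).
\end{align*}
The composite takes a morphism $\cF\to\cP[j]$ to its stalk at $1$, followed by evaluation at the constant path.
As $f$ is a submersion along $f^{-1}(1)$, duality commutes with this base change, so the composite is the restriction map.

The inclusion is equivariant for $\Gamma=G\times\bT$.
Hence $H^j_\Gamma(\widetilde X)\to H^j(M)$ is bijective for $j\le3$ and injective for $j=4$.
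It therefore suffices to prove the assertions for $H^*_\Gamma(\widetilde X)$.

We have $H^*_\Gamma(X)=H^*_G(G^{2g}\times(G/T)^m)$.
The projection to $(G/T)^m$ has an equivariant section, and its fibre $G^{2g}$ is $2$-connected.
So the ring
$$R=H^*_G((G/T)^m)=\IC[V]\big/\bigl(\phi(y_i)-\phi(y_j)\mid\phi\in\IC[\lt]^W\bigr)$$
embeds in $H^*_\Gamma(X)$.
Moreover $H^1_\Gamma(X)=0$, $H^2_\Gamma(X)=V^*$, and $H^3_\Gamma(X)=H^3(G^{2g})$ has dimension $2g$.

Consider the equivariant Serre spectral sequence of $\widetilde X\to X$.
The fibre is the loop space $\Omega G$, whose cohomology is polynomial on even generators, with exactly one generator of degree two.
The transgression of this generator is the pullback of a generator of $H^3(G)$ along the product of commutators $G^{2g}\to G$.
That pullback is zero, because $H^3(G)$ consists of primitive classes.
So the generator lifts to a class $\sigma\in H^2_\Gamma(\widetilde X)$, and no nonzero differential ends in total degree $\le4$.
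Thus $H^2_\Gamma(\widetilde X)=V^*\oplus\IC\sigma$ and $\dim H^3_\Gamma(\widetilde X)=2g$, and $R^4\oplus V^*\sigma\oplus\IC\sigma^2$ embeds in $H^4_\Gamma(\widetilde X)$.
Here $R^4$ is the part of $R$ of cohomological degree four.
\end{proof}

\section{Recovering the irregular curve}\label{sn: recover}

\begin{lem}\label{lem: N}
Given the mirrors in $\lt$, the ideal $I(N)$ determines $N$.
\end{lem}

\begin{proof}
For an intersection $F$ of mirrors (allowing $F=\lt$), let $c(F)$ be the sum of $N$ over the mirrors not containing $F$.
If $F$ is a line then $E_\la|_F\ne0$ exactly when $\la\in F$.
So $I(N)|_F$ is generated in degree $c(F)$, and $c(F)$ is determined.

If $\dim F\ge2$, let $F_1,\ldots,F_k$ be the distinct hyperplanes of $F$ cut out by mirrors. We have $k\ge2$.
A mirror not containing $F$ contains exactly one of the $F_i$, so $\sum c(F_i)=(k-1)c(F)$.
By induction every $c(F)$ is determined.
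Finally $N(F)=c(\lt)-c(F)$ for a mirror $F$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm: torelli})]
By Theorem \ref{thm: low} we have $b_2=m\ell+1$ and $b_3=2g$, and the space of quadratic relations on $H^2$ has dimension $m-1$.
So $g=g'$, $m=m'$ and $\ell=\ell'$.
Moreover $V^*$ is the smallest subspace of $H^2$ whose symmetric square contains the quadratic relations.
The ring isomorphism therefore induces a linear isomorphism $\theta:V\to V'$ with $\theta^*J'=J$.

\medskip
\noindent{\bf The Weyl group.}
We claim that the elements of $J$ of polynomial degree at most $4\ell$ have zero set $\bigcup_wV_w$.
The basic invariants of $W$ have degree at most the Coxeter number, which is at most $4\ell$.
So the zero set is contained in $\bigcup V_w$, by part 1) of Theorem \ref{thm: relations}.
On the other hand $T$ acts on $G/P(\la)$ with finite kernel, so
$$\deg E_\la\ge\nu\dim G/P(\la)\ge7\ell.$$
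By part 2) the elements of degree at most $4\ell$ vanish on every $V_w$, which proves the claim.

Thus $\theta$ carries the subspaces $V_w$ to the subspaces $V'_{w'}$.
After replacing the $Q_i'$ by Weyl conjugates, it carries the diagonal to the diagonal.
We use this to identify $\lt$ with $\lt'$.
The hyperplanes of the diagonal $V_1$ of the form $V_1\cap V_w$ are exactly the mirrors, so $W$ and $W'$ have the same mirrors.

Since $\cR$ is irreducible, a linear map preserving every mirror is a scalar.
The group generated by $W$ and $W'$ permutes the mirrors and has determinants $\pm1$, so it is finite.
It therefore preserves a positive Hermitian form.
A unitary reflection of order two is determined by its mirror, and hence $W=W'$.

\medskip
\noindent{\bf The marked points.}
Now $\theta$ is an automorphism of $\lt^m$ which is the identity on the diagonal.
It permutes the $V_w$ and preserves the span of the forms $q(y_i)-q(y_j)$.
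We show that $\theta$ is a permutation of the factors, unless $(m,\ell)=(2,1)$.

Suppose $m\ge3$.
The nonzero forms of least rank in this span are the multiples of the $q(y_i)-q(y_j)$.
So $\theta^*$ permutes the subspaces $\lt_i^*\oplus\lt_j^*$ of $V^*$.
Taking intersections, it permutes the $\lt_i^*$.
As $\theta$ is the identity on the diagonal, it is a permutation of the factors.

Suppose $m=2$ and $\ell\ge2$, and put $s=y_1+y_2$, $a=y_1-y_2$.
Then $\theta$ rescales the pairing $(s,a)$ and is the identity where $a=0$.
So $\theta(s,a)=(s+Ba,ca)$ for a linear map $B$ and a scalar $c$.
The twisted diagonals transverse to $V_1$ are the graphs $s=K_wa$, where
$$K_w=(1+w)(1-w)^{-1}$$
and $w\in W$ has no nonzero fixed vector.
The map $K\mapsto(K+B)/c$ permutes this finite set of real matrices.
Their sum is zero since $K_{w^{-1}}=-K_w$, and a Coxeter element gives a nonzero $K_w$.
Hence $B=0$ and $c=\pm1$, as required.

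\medskip
\noindent{\bf The pole orders.}
If $(m,\ell)\ne(2,1)$, renumber the points so that $\theta$ is the identity.
Theorem \ref{thm: relations} gives $I(N_w)=I(N_w')$ for all $w$, and so $N_w=N_w'$ by Lemma \ref{lem: N}.
Putting $c_i=\de_i'-\de_i$, this says that
$$\sum_ic_i(w_i\al)=0\qquad\text{for all }w\in W^m,\ \al\in\cR.$$
Varying one $w_i$ at a time shows that each $c_i$ is $W$-invariant, and then $\sum c_i=0$.
If $(m,\ell)=(2,1)$ the $c_i$ are automatically invariant, and the same argument with $w=1$ gives $\sum c_i=0$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor: exact})]
That 1) implies 2) follows from \cite{gbs} Theorem 10.2 and Remark 8.5, as those isomorphisms preserve the formal monodromy classes.
Clearly 2) implies 3).

Assume 3).
Since all roots have the same length, a linear map normalising $W$ is a scalar multiple of an automorphism of $\cR$, and the latter lifts to $G$.
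So by Theorem \ref{thm: torelli} we may assume that $\de_i-e_i=\de_i'-e_i'$ for all $i$, and that $\sum e_i=\sum e_i'$.
Under either hypothesis this forces $\de_i=\de_i'$ after renumbering.
\end{proof}

\section{Counting the generic leaves}\label{sn: count}

From now on $G=\GL_n(\IC)$.

\subsection{Fission trees}
An irregular type $\mathrm{diag}(q_1,\ldots,q_n)$ defines a function $\de(a,b)=\deg(q_a-q_b)$.
This is an ultrametric with values in the nonnegative integers, where distinct points may be at distance zero.
Every such function arises in this way.
We call its isomorphism class a \emph{tree} on $n$ points; these are the untwisted fission trees of rank $n$ of \cite{trees} \S3.
Define the \emph{cost} of a tree to be
$$|\de|=\sum_{a\ne b}(1+\de(a,b)),$$
summed over ordered pairs.
By \cite{gbs} Theorem 10.2 the class of a generic leaf depends only on $g$ and the multiset of trees.
Its dimension (\cite{gbs} \S9.3) is
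\begin{equation}\label{eq: dim}
d=(2g-2)n^2+2+\sum_i|\de_i|.
\end{equation}

Let $a(n,D)$ be the number of trees on $n$ points of diameter at most $D$.
Let $\tau(x)$ be the number of trees of cost at most $x$.
Put
$$\rho(x)=\frac{(\log\log^*x)^2}{\log^*x}.$$

\begin{lem}\label{lem: trees}
1) Fix $\eps>0$ and put $s=\log^*n$.
Then $a(n,(1+\eps)s)\ge s^{(1-\eps)n}$ for large $n$.

2) As $x\to\infty$ one has $\log\tau(x)\le(1+o(1))\sqrt{x\rho(x)}$.
\end{lem}

\begin{proof}
See Appendix \ref{apx: trees}.
\end{proof}

We will also use a standard bound.
Suppose some objects have positive integer sizes, and let $\beta>0$.
From the generating function $\prod(1-e^{-\beta\,\text{size}})^{-1}$, the number of multisets of total size at most $y$ is at most
\begin{equation}\label{eq: multisets}
\exp\Bigl(\beta y+\frac{1}{1-e^{-\beta}}\sum e^{-\beta\,\text{size}}\Bigr).
\end{equation}

\subsection{Proof of Theorem \ref{thm: count}}
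Write $\Lambda=\log d$, $s=\log^*d$ and $\rho=\rho(d)$.
We must show that $\log\cN(d)\sim d\rho/4\Lambda$.
Fix a small $\eps>0$.

\medskip
\noindent{\bf Upper bound.}
We may ignore the case $n=1$, which gives one class.
If $g\ge1$ then by \eqref{eq: dim} the trees have total cost at most $d$, and $g\le d$.
If $g=0$ then $m\ge3$, and any three trees have total cost at least $3n(n-1)\ge2n^2-2$.
So the remaining trees have total cost at most $d$.
Also $d\ge(n-1)(n-2)$, so each of the three trees has cost $O(d)$.
By Lemma \ref{lem: trees} there are $\exp(O(\sqrt d))$ choices for them.

It is therefore enough to count the multisets of trees of total cost at most $d$.
Apply \eqref{eq: multisets} with $\beta=(1+\eps)\rho/4\Lambda$.
The sum appearing there is at most $\sum_{x\le d}\tau(x)e^{-\beta x}$.
The terms with $x<\Lambda$ contribute $d^{o(1)}$.
For $\Lambda\le x\le d$ we have $\log^*x\in\{s-1,s\}$, so uniformly
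$$\log\bigl(\tau(x)e^{-\beta x}\bigr)\le(1+o(1))\sqrt{x\rho}-\beta x\le(1+o(1))\frac{\rho}{4\beta}=\frac{1+o(1)}{1+\eps}\,\Lambda.$$
For $x\ge\Lambda^3$ the middle expression is at most $-\beta x/2$, and these terms are negligible.
So the sum is at most $d^{1/(1+\eps)+o(1)}$.
Hence $\log\cN(d)\le(1+\eps+o(1))\,d\rho/4\Lambda$.

\medskip
\noindent{\bf Lower bound.}
We work in genus zero.
There the generic leaves for $\GL_n(\IC)$ and $\SL_n(\IC)$ coincide, as one sees by rescaling the $t_i$ and the $C_i$.
Call two trees \emph{similar} if, after relabelling, they differ by a constant off the diagonal.
The automorphisms of the root system act on the mirrors through the symmetric group.
So by Theorem \ref{thm: torelli}, if $m\ge9$ the cohomology ring determines the multiset of similarity classes of the trees.

Take $n=\lfloor2\Lambda/\log s\rfloor$ and $D=(1+\eps)s$.
Then $s-2\le\log^*n\le s$ for large $d$.
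By Lemma \ref{lem: trees} there are at least $d^{2-3\eps}$ trees on $n$ points of diameter at most $D$.
A similarity class contains at most $D+1$ of them.

Let $\de^0$ be the zero tree.
Let $\de^1$ have one pair of points at distance $0$ and all other pairs at distance $1$.
Their costs $n(n-1)$ and $2n(n-1)-2$ have highest common factor $2$.
So every even number $\ge n^4$ is the total cost of some copies of $\de^0$ and $\de^1$.

Choose a set $\mathcal{A}$ of at least $d^{2-4\eps}$ pairwise dissimilar trees of diameter at most $D$, none similar to $\de^0$ or $\de^1$. Put
$$k=\left\lfloor\frac{d-n^4}{(D+1)n^2}\right\rfloor.$$
Any $k$ members of $\mathcal{A}$ have total cost at most $d-n^4$.
We can therefore add copies of $\de^0,\de^1$ to make the dimension \eqref{eq: dim} exactly $d$.
The resulting curve is large, and its generic leaf is nonempty by Theorem \ref{thm: low}.
Different $k$-element subsets of $\mathcal{A}$ give nonisomorphic rings. Hence
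$$\log\cN(d)\ge k\log\frac{|\mathcal{A}|}{k}\ge(1-4\eps)k\Lambda\ge\Bigl(\frac{1-4\eps}{1+\eps}-o(1)\Bigr)\frac{d\rho}{4\Lambda}.$$
Letting $\eps\to0$ completes the proof. \qed

\section{Tame spaces are rare}\label{sn: tame}

\begin{proof}[Proof (of Theorem \ref{thm: tame})]
Assume $d>2$.
The multiplicities at the $i$th point of a tame Betti space form a partition $\mu_{i1}\ge\mu_{i2}\ge\cdots$ of $n$.
Scalar monodromies can be merged into any one of the points, so only the partitions with
$$k_i:=n-\mu_{i1}>0$$
matter, and we list only these.
For given $g$, $n$ and partitions, the condition that the product of the determinants is $1$ leaves at most $n$ irreducible families of eigenvalues.
The dimension formula reads
\begin{equation}\label{eq: tame dim}
d-2=n\Bigl((2g-2)n+\sum_ik_i\Bigr)+\sum_i\eta_i,\qquad\eta_i=\sum_j\mu_{ij}(\mu_{i1}-\mu_{ij})\ge0.
\end{equation}

Suppose $g=0$ and $\sum k_i<2n$.
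Then Katz's middle convolution \cite{katz} identifies the space with a tame one of the smaller rank $\sum k_i-n$.
As an isomorphism of varieties, this is the reflection at the central vertex of a star-shaped multiplicative quiver variety (\cite{CBS}, \cite{yam} \S5).
The reflection acts by an automorphism on the torus of parameters, so it takes general parameters to general ones.
We may therefore assume that $\sum k_i\ge2n$ whenever $g=0$.
Every term on the right of \eqref{eq: tame dim} is now nonnegative.

\medskip
\noindent{\bf The rank is at most $6d$.}
(Compare Oshima \cite{oshima}, who has a sharper bound.)
This is clear from \eqref{eq: tame dim} if $g\ge1$.
Suppose $g=0$ and $n>6d$, and put $x_i=\mu_{i1}/n$.
Then \eqref{eq: tame dim} forces $\sum(1-x_i)=2$.
If $\eta_i=0$ then $1/x_i$ is an integer $\ge2$.
If $\eta_i>0$ then $\eta_i\ge\mu_{i1}-1$, so that $x_i<1/6$.
There is at least one index of the second kind since $d>2$, and there are at most two.
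The sum of $1-x_i$ over the indices of the first kind thus lies in $(1,7/6)$ or in $(0,1/3)$.
But no sum of numbers $1-1/r$, with integers $r\ge2$, lies in either interval.

\medskip
\noindent{\bf All but six partitions are small.}
Remove the six largest $k_i$, or all of them if there are fewer.
We claim that the rest have sum at most $3d/n$.
If $g\ge1$ this is immediate from \eqref{eq: tame dim}.
If $g=0$ then $\sum k_i\le2n+d/n$, which settles the case where six of the $k_i$ exceed $n/3$.
Otherwise each remaining index has $k_i\le n/3$.
Then $\eta_i\ge k_i(\mu_{i1}-k_i)\ge k_in/3$, and the claim follows from $\sum\eta_i\le d$.

\medskip
\noindent{\bf The count.}
The number of partitions of $k$ is at most $e^{3\sqrt k}$.
So there are $\exp(O(\sqrt d))$ choices for $g$, $n$, the six partitions and the family of eigenvalues.
Delete the first part of each of the other partitions.
This leaves a multiset of nonempty partitions, each of size less than $n$, with total size at most $3d/n$.
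By \eqref{eq: multisets} the logarithm of the number of such multisets is at most
$$\frac{3\beta d}{n}+\frac{1}{1-e^{-\beta}}\sum_{k\le n}e^{3\sqrt k-\beta k}.$$

Write $\Lambda=\log d$.
If $n\le\Lambda^2/36$ take $\beta=d^{-1/4}$.
Each summand is then at most $\sqrt d$, and the total is $O(d^{3/4}\Lambda^2)$.
If $n>\Lambda^2/36$ take $\beta=9/(2\Lambda)$.
Each summand is again at most $\sqrt d$, and those with $k>\Lambda^3$ are negligible.
The total is $O(d/\Lambda^3+\Lambda^4\sqrt d)$.

This proves that $\log\cN_{\rm tame}(d)=O(d/\Lambda^3)$.
By Theorem \ref{thm: count} it follows that $\cN_{\rm tame}(d)/\cN(d)\to0$.
\end{proof}

\appendix

\section{How many trees there are}\label{apx: trees}

We prove Lemma \ref{lem: trees}.
A tree of diameter at most $D+1$ is the same thing as a nonempty multiset of trees of diameter at most $D$.
This recursion is used in \cite{trees} to tabulate the fission trees.
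For rooted trees of fixed depth it is known to give growth rates involving iterated logarithms \cite{PPPS}.
Here the depth has to grow, and the change in behaviour occurs at depth $\log^*n$.

\begin{proof}[Proof of 1)]
Write $h(k,D)=k^{-1}\log a(k,D)$.
Fix an integer $k_0\ge\max(256,3/\eps)$ and put $D_0=\lfloor\eps s/2\rfloor$.
Each sequence $1\le j_2<\cdots<j_{k_0}\le D_0$ gives a different tree, with $\de(a,b)=j_{\max(a,b)}$ for $a\ne b$. Hence
$$h(k_0,D_0)\ge(1-1/k_0)\log s-O(1).$$
Placing $M$ trees at mutual distance $D+1$ shows that $a(kM,D+1)\ge(a(k,D)/M)^M$.
So if $M\le e^{\sqrt k}$, the step $(k,D)\mapsto(kM,D+1)$ lowers $h$ by at most $k^{-1/2}$.

Start at $(k_0,D_0)$ and repeat this step with $M=\lfloor e^{\sqrt k}\rfloor$.
When $kM$ would exceed $\sqrt n$, use $M=\lfloor\sqrt n/k\rfloor$ instead and stop.
A full step has $(kM)^{1/4}\ge\exp(k^{1/4})$, since $k\ge256$.
So after at most $s+1$ steps we have $\sqrt n/2\le k\le\sqrt n$.

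Now make one more step, with $M=\lfloor n/k\rfloor$.
In this step include the remaining $n-kM<k$ points as one further ball of diameter zero, which is recognisable by its size.
The total loss in $h$ over all the steps is $O(1)$. Hence
$$\log a(n,D_0+s+2)\ge(n-\sqrt n)\bigl((1-1/k_0)\log s-O(1)\bigr),$$
which gives the result.
\end{proof}

\begin{proof}[Proof of 2)]
Fix a small $\eps>0$, and put $s=\log^*x$ and $r=\lfloor(1-\eps)s\rfloor$.
We use two bounds.

The first is that, for large $x$ and all $k$,
\begin{equation}\label{eq: shallow}
a(k,r)\le xe^{k/s}.
\end{equation}
To see this put $f_D=\sum_{k\ge1}a(k,D)e^{-k/s}$.
Since $(1-e^{-1/s})^{-1}\le2s$, we have $f_0\le2s$, and the recursion gives $f_{D+1}\le\exp(2sf_D)$.
Thus $f_D\le F_D$, where $F_0=2s$ and $F_{D+1}=\exp(F_D^2)$.
As $F_{D+1}^3\le\exp(F_D^3)$, we get $\log^*F_r\le r+\log^*(8s^3)<s$.
So $f_r<x$, which proves \eqref{eq: shallow}.

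The second is that the number of trees on $p$ points of cost at most $x$ is at most
\begin{equation}\label{eq: few points}
\bigl(e(1+x/p^2)\bigr)^p.
\end{equation}
To see this, order the points so that every ball is an interval.
The tree is then determined by the $p-1$ distances between consecutive points.
If $j$ of these distances are at least $D\ge1$, then each ball of radius $D-1$ has at most $p-j$ points.
So at least $jp$ ordered pairs are at distance at least $D$.
Summing over $D$ shows that the consecutive distances have sum at most $x/p$.
There are at most $\binom{\lfloor x/p\rfloor+p}{p}$ such sequences, which gives \eqref{eq: few points}.
Note that \eqref{eq: few points} is an increasing function of $p$.

Now take any tree of cost at most $x$. It has at most $2\sqrt x$ points.
Partition it into balls of radius $r$, and call a ball big if it has more than $x^{1/4}$ points.
There are at most $2x^{1/4}$ big balls.
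If $n'$ points lie in the other balls then $rn'(n'-x^{1/4})\le x$.
So keeping just one point of each big ball leaves a tree with at most
$$p_0=\sqrt{x/r}+3x^{1/4}$$
points.

To recover the original tree we must say which of these points represent big balls, and give the sizes of those balls.
There are $\exp(O(x^{1/4}\log x))$ ways to do this.
We must also give the tree on each big ball, and by \eqref{eq: shallow} there are at most $x^{2x^{1/4}}e^{2\sqrt x/s}$ ways to do that.
Using \eqref{eq: few points},
\begin{align*}
\log\tau(x)&\le p_0\log\bigl(e(1+r)\bigr)+\frac{2\sqrt x}{s}+O(x^{1/4}\log x)\\
&=(1+o(1))\sqrt{\frac{x}{(1-\eps)s}}\ \log s.
\end{align*}
Letting $\eps\to0$ gives the result.
\end{proof}

\end{document}
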